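\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\ff}{{\mathsf f}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}
\title{Welschinger invariants of rational surfaces with arbitrary real structures: a tropical formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
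\maketitle

\begin{abstract}
We prove a closed tropical formula for the Welschinger invariants of the plane, the ellipsoid and the hyperboloid, blown up at any number of real points and of conjugate pairs of points. The point constraints may include any number of conjugate pairs. The formula is a finite sum over rational plane tropical curves, with explicit weights attached to the vertices. Together with Brugall\'e's surgery formula, it covers all real rational surfaces with non-empty real part. This removes both the toric and the Del Pezzo hypotheses from Shustin's tropical calculation for non-standard real structures.
\end{abstract}

\section*{Introduction}

Welschinger invariants \cite{We} are signed counts of real rational curves through a real configuration of points. Tropical formulas for them were first found for toric Del Pezzo surfaces with the standard real structure \cite{Mi,Sh1}. Shustin \cite{Sh2} then treated the ellipsoid $\bbS^2$ and its toric blow-ups $\bbS^2_{1,0}$, $\bbS^2_{2,0}$, $\bbS^2_{0,2}$. Later work reached the remaining toric case and some non-toric Del Pezzo surfaces \cite{Sh3,IKS1}, and Brugall\'e \cite{Br1} obtained floor diagram formulas for Del Pezzo surfaces down to degree one.

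For the other real rational surfaces, the invariants are determined recursively by the open WDVV equations \cite{HS,Ch,CZ} and by a surgery formula \cite{Br2}. To our knowledge, no tropical formula for them has appeared. For the complex invariants of an arbitrary blow-up of the plane there is a tropical recursion, due to Parker \cite{Pa}.

Here we give a closed tropical formula with no bound on the number of blown up points. Theorem \ref{t1} treats all real blow-ups of the plane. Theorem \ref{t2} treats the blow-ups of the two quadrics and the remaining real rational surfaces. In both, the configuration may contain any number of imaginary points.

\medskip\noindent{\bf Welschinger invariants.}
Let $\Sigma$ be a smooth projective real surface, rational over $\mathbb C$, with non-empty real part. Let $D$ be a real divisor class, put $c(D)=-K_\Sigma D$, and let $r',r''\ge0$ satisfy
\begin{equation}\label{e1}
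r'+2r''=c(D)-1 .
\end{equation}
Choose a generic tame real almost complex structure, $r'$ real points, and $r''$ conjugate pairs of points. The invariant $W_{r''}(\Sigma,D)$ counts the real rational curves of class $D$ through these points, a curve with $m$ solitary nodes having sign $(-1)^m$. We write $N(D)$ for the corresponding complex count, the genus zero Gromov--Witten invariant.

\medskip\noindent{\bf The method.}
We do not use patchworking. We collect the invariants of all real blow-ups of the plane in one symmetric function $\Omega$, with one variable for each blown up point. A second symmetric function $\Phi$, depending on a parameter $q$, collects the complex invariants with a top Hodge class. We compute $\Phi$ tropically in the basis of power sums. We then derive a differential equation for $\Phi$ from a Virasoro constraint. At $q=-1$ this equation yields three relations. We prove the same relations for $\Omega$, and show that they have only one solution with the required degree bounds.

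Several ingredients come from earlier work. Refined counts of tropical curves with multivalent marked vertices are due to Blechman and Shustin \cite{BS}, and we use the correspondence theorem of Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} for them. Trading blow-ups for contact conditions follows \cite{GPS,Bo}. The inversion in section \ref{s23} is related to the one in \cite{GRZ}. The use of Virasoro constraints to study Hodge integrals goes back to \cite{GeP}. The intermediate equality $\Omega=\Phi|_{q=-1}$ is the comparison predicted by Arg\"uz and Bousseau \cite{AB}, who proved it for at most six blown up points.

\medskip\noindent{\bf Applications and limitations.}
At $q=1$ the same tropical curves give a closed formula for $N(D)$ on every blow-up of the plane (Corollary \ref{c1}). Unlike the totally real formula of \cite{Sh2}, ours has terms of both signs. We have not been able to deduce positivity from it. In particular, we do not settle the conjecture of \cite{IKS2} on the growth of Welschinger invariants of the plane blown up at arbitrarily many real points.

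\section{Tropical formula for the Welschinger invariants}

\subsection{Marked tropical curves and their weights}\label{s11}

Fix $d\ge1$, a sequence $\mu=(\mu_1,\dots,\mu_r)$ of positive integers with sum $3d-1$, and generic points $\bx_1,\dots,\bx_r\in\R^2$. Let $\cT_d(\mu)$ be the finite set of isomorphism classes of parameterized rational plane tropical curves $\Gamma$, without contracted edges, such that
\begin{itemize}
\item $\Gamma$ has $d$ unlabelled ends of weight one in each of the directions $(-1,0)$, $(0,-1)$, $(1,1)$, and no other ends;
\item $\Gamma$ has marked vertices $v_1,\dots,v_r$, where $v_i$ has valency $\mu_i+1$ and is mapped to $\bx_i$;
\item every other vertex $v$ is trivalent, and $m(v):=|\det(\ba,\ba')|>0$, where $\ba,\ba'$ are the weighted outgoing vectors of two of its edges.
\end{itemize}
Such a curve has $r-1$ unmarked vertices. The group $\Aut\Gamma$ permutes parallel ends attached to the same marked vertex.

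The complement of the marked vertices has $1+\sum\mu_i=3d$ components. None is bounded, since balancing on a bounded component would impose a non-trivial relation $\sum\det(\bx_i,\ba_i)=0$ on the points. So each component contains exactly one end, and we orient its edges towards that end. An edge is {\bf even} or {\bf odd} according to its weight.

Let $\ba_0,\dots,\ba_{\mu_i}$ be the weighted outgoing vectors at $v_i$. A permutation $\pi$ of $\{0,\dots,\mu_i\}$ is {\bf balanced} if the vectors in each of its cycles sum to zero. Let $\ell(\pi)$ be the number of its cycles, and put
$$k(\pi)=\sum_{\text{cycles }(j_1\dots j_n)}\ \sum_{s<t}\det(\ba_{j_s},\ba_{j_t}).$$
With $[m]=(q^{m/2}-q^{-m/2})/(q^{1/2}-q^{-1/2})$, define the {\bf refined weight}
\begin{equation}\label{e2}
w(\Gamma;q)=\frac1{|\Aut\Gamma|}\prod_{v\text{ unmarked}}[m(v)]\ \prod_{i=1}^r\frac1{[\mu_i]}\sum_{\pi}(-\mu_i)^{\ell(\pi)-1}q^{k(\pi)/2},
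\end{equation}
where $\pi$ runs over the balanced permutations at $v_i$.

We call $\Gamma$ {\bf admissible} if
\begin{enumerate}
\item[({\bf A1})] $v_i$ has no even edge when $\mu_i$ is odd, and at most one when $\mu_i$ is even;
\item[({\bf A2})] no unmarked vertex has two odd incoming edges and an even outgoing edge.
\end{enumerate}
Put
$$\langle m\rangle=\begin{cases}(-1)^{(m-1)/2},&m\text{ odd},\\(-1)^{m/2-1}m,&m\text{ even},\end{cases}
\qquad
\{k\}=\begin{cases}(-1)^{(k-1)/2}k,&k\text{ odd},\\(-1)^{k/2},&k\text{ even}.\end{cases}$$
The {\bf Welschinger weight} of an admissible curve is
\begin{equation}\label{e3}
W(\Gamma)=\frac1{|\Aut\Gamma|}\prod_{v\text{ unmarked}}\langle m(v)\rangle\ \prod_{i=1}^r\frac1{\langle\mu_i\rangle}\sum_{\pi}(-\mu_i)^{\ell(\pi)-1}\{k(\pi)\}.
\end{equation}
Let $\cW_d(\mu)$ be the sum of $W(\Gamma)$ over the admissible curves in $\cT_d(\mu)$. It does not depend on the points $\bx_i$, by Proposition \ref{p1} and Lemma \ref{l3} below.

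\subsection{The formula}

As in \cite{Sh2}, the subscript $a,2b$ denotes the blow-up at $a$ real points and $b$ conjugate pairs. The exceptional classes are $E_i$, $1\le i\le a$, and $E'_j,\overline E'_j$, $1\le j\le b$. Fix integers $m_i,n_j\ge0$ and put
$$\mathcal E=\sum_{i=1}^am_iE_i+\sum_{j=1}^bn_j(E'_j+\overline E'_j).$$
For a partition $\alpha$ with $\nu_j$ parts equal to $j$, let $2\alpha$ be the partition with doubled parts, and put
$$\eps(\alpha)=\prod_{j\ge1}\frac1{\nu_j!}\left(\frac{(-1)^{j-1}}j\right)^{\nu_j}.$$

\begin{theorem}\label{t1}
Let $a,b\ge0$ be arbitrary, let $L$ be the class of a line, and let $D=dL-\mathcal E$ with $d\ge1$. For all $r',r''$ satisfying \eqref{e1},
\begin{equation}\label{e4}
W_{r''}(\PP^2_{a,2b},D)=\sum_{\alpha^i\vdash m_i,\ \beta^j\vdash n_j}\ \prod_{i=1}^a\eps(\alpha^i)\prod_{j=1}^b\eps(\beta^j)\cdot\cW_d(\mu),
\end{equation}
where $\mu$ is the concatenation $(1^{r'},2^{r''},\alpha^1,\dots,\alpha^a,2\beta^1,\dots,2\beta^b)$.
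\end{theorem}

The only other classes with a non-zero invariant are the $E_i$, for which it equals $1$; see \cite[\S5]{CZ}.

\begin{theorem}\label{t2}
Let $a,b\ge0$ be arbitrary, and let $r',r''$ satisfy \eqref{e1}.
\begin{enumerate}
\item[(1)] Let $H$ be the plane section of the ellipsoid. Then $W_{r''}(\bbS^2_{a,2b},eH-\mathcal E)$, $e\ge1$, is the right-hand side of \eqref{e4} with $d=2e$ and one further multiplicity $n_{b+1}=e$.
\item[(2)] Let $H_1,H_2$ be the rulings of the hyperboloid, and let $e_1,e_2\ge0$ be not both zero. Then $W_{r''}((\PP^1)^2_{a,2b},e_1H_1+e_2H_2-\mathcal E)$ is the right-hand side of \eqref{e4} with $d=e_1+e_2$ and two further multiplicities $m_{a+1}=e_1$, $m_{a+2}=e_2$.
\item[(3)] For any real rational surface $\Sigma$ with non-empty real part, $W_{r''}(\Sigma,D)$ is a finite signed sum of expressions \eqref{e4} and of terms $W_0(E_i)=1$. The sum is obtained by iterating Brugall\'e's formula \eqref{e22}.
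\end{enumerate}
\end{theorem}

The proof also gives the following complex formula.

\begin{corollary}\label{c1}
Let $D=dL-\sum_{i=1}^am_iE_i$ with $d\ge1$, $m_i\ge0$ and $c(D)\ge1$. Then
$$N(D)=\sum_{\alpha^i\vdash m_i}\ \prod_{i=1}^a\eps(\alpha^i)\sum_{\Gamma\in\cT_d(\mu)}w(\Gamma;1),\qquad \mu=(1^{c(D)-1},\alpha^1,\dots,\alpha^a).$$
\end{corollary}

\subsection{Examples}

{\it (A) The plane.} For $a=b=0$ only the parts $1$ and $2$ occur. The weights \eqref{e2} are then those of G\"ottsche and Schroeter \cite{GS}, and \eqref{e4} is the broccoli count of \cite{GMS}. For $r''=0$ it is Mikhalkin's formula.

{\it (B) Conics.} Conics have no multiple points, so the formulas above force all the real and complex tropical sums of degree $2$ to equal $1$. Let us check this for $\mu=(5)$. The only curve is the star with six ends, and $|\Aut\Gamma|=8$. Among the $120$ six-cycles, $16$ have $|k|=4$, $56$ have $|k|=2$, and $48$ have $k=0$. There are also $16$ balanced permutations with two cycles, eight with $|k|=2$ and eight with $k=0$. Thus
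$$W(\Gamma)=\frac{16-56+48-5(-8+8)}8=1,\qquad w(\Gamma;1)=\frac{120-5\cdot16}{8\cdot5}=1 .$$

\section{Tropical curves and complex invariants of blown up planes}

\subsection{Preliminaries}\label{s21}

Let $p_j=\sum_ix_i^j$ be the power sums, and let $\Lambda=\Q[p_1,p_2,\dots][[Q]]$. Put
$$\pa_j=\pa/\pa p_j,\qquad\delta_j=(-1)^{j-1}j\,\pa_j,\qquad\delta_\mu=\prod_i\delta_{\mu_i}.$$
Adjoining one more variable $x$ acts on symmetric functions by the operator
\begin{equation}\label{e5}
\exp\Big(\sum_jx^j\pa_j\Big)=\sum_{m\ge0}x^mh_m,\qquad h_m=\sum_{\alpha\vdash m}\eps(\alpha)\delta_\alpha .
\end{equation}
So the coefficient of $\prod x_i^{m_i}$ in a homogeneous symmetric function $f$ of degree $\sum m_i$ is $(\prod h_{m_i})f$.

For a class $D=dL-\sum m_iE_i$ on a blown up plane, write $x^D=Q^d\prod x_i^{m_i}$ and
$$\langle\tau_{a_1}\cdots\tau_{a_r}\rangle_D=\sum_{g\ge0}u^{2g}\int_{[\overline M_{g,r}(D)]^{\rm vir}}(-1)^g\lambda_g\prod_i\psi_i^{a_i}{\rm ev}_i^*(\pt).$$
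Relative and logarithmic brackets are defined in the same way, with labelled contact points. We use three standard properties of the top Hodge class:
\begin{enumerate}
\item[($\lambda${\bf1})] it is multiplicative when curves are glued along a tree, and vanishes when they are glued along a graph with a cycle;
\item[($\lambda${\bf2})] $\lambda_g^2=0$ for $g>0$;
\item[($\lambda${\bf3})] it vanishes on a family of curves with non-constant maps to a fixed elliptic curve, since the pull-back of a non-zero $1$-form is a nowhere vanishing section of the Hodge bundle.
\end{enumerate}
Put $q=e^{iu}$ and $\sigma=2\sin(u/2)/u$, and define
$$\Phi=\sum_{d\ge1}Q^d\Phi_d=\sigma\sum_{d\ge1,\ c(D)=1}\langle\ \rangle_D\,x^D .$$
At $u=0$ the coefficients of $\Phi$ are the numbers $N(D)$. For the plane itself, put
$$F(t)=\sum_{d\ge1}Q^d\Big\langle\exp\sum_{a\ge0}t_a\tau_a\Big\rangle_{dL},\qquad J_a=\frac{\pa F}{\pa t_a}.$$

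\subsection{Degeneration along a cubic curve}

Let $\sE\subset\PP^2$ be a smooth cubic. For $\sum\mu_i=3d-1$, let $R_\mu$ be the bracket of $(\PP^2,\sE)$ in degree $d$ with contacts of orders $\mu_i$ at fixed points and one free contact of order one. Put
$$R(s)=\sum_{d,r}\frac{Q^d}{r!}\sum_{\mu_1+\dots+\mu_r=3d-1}R_\mu\prod_i\mu_is_{\mu_i},\qquad\xi_j=\frac{\pa R}{\pa s_j},$$
$$\vartheta(z)=z+\sum_{j\ge1}\xi_jz^{-j},\qquad\phi_a(\xi)=\frac{[z^0]\,\vartheta^{a+2}}{(a+2)!},\qquad f(\kappa)=\sum_{a\ge0}\frac{t_a\kappa^{a+1}}{(a+1)!},$$
where $[z^j]$ extracts a coefficient.

\begin{lemma}\label{l1}
(1) We have $\Phi=\sigma R(s)$ at $s_j=(-1)^{j-1}p_j/(j[j]\sigma)$. In particular, $\Phi_d$ is a symmetric function independent of the number of blown up points, $\pa/\pa s_j=\sigma[j]\delta_j$, and $\xi_j=[j]\delta_j\Phi$.

(2) We have $J_a=\phi_a(\xi)$, provided that $s$ and $t$ are related by
\begin{equation}\label{e6}
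s_j=\sum_at_a\frac{\pa\phi_a}{\pa\xi_j}=[z^j]\,f(\vartheta(z)),\qquad j\ge1 .
\end{equation}
\end{lemma}

Modulo $Q$, equation \eqref{e6} reads $s_j=t_{j-1}/j!$. It therefore defines an invertible formal change of variables. By homogeneity, all sums are finite at each order in $Q$.

\begin{proof}
Degenerate the plane to $\PP^2\cup_\sE\Pi$, where $\Pi$ is ruled over $\sE$ with fibre class $\ff$. Send the blown up points in case (1), or the point constraints in case (2), to distinct fibres of $\Pi$. Apply Li's degeneration formula \cite{Li}. By ($\lambda${\bf1}) and ($\lambda${\bf3}), only trees contribute, and each vertex on the side of $\Pi$ represents a curve inside one fibre.

Consider such a vertex, with $e$ edges of total contact order $k$. Push forward to $\sE^e$ its virtual class, capped with $(-1)^g\lambda_g$ and with its insertions. There are three cases.

(a) The class is $k\ff$ and there is no insertion. The cycle has dimension $k+e-1$ and lies on the small diagonal, so it vanishes unless $k=e=1$. The trivial normal bundle of a general fibre contributes a second factor $\lambda_g$. Hence only $g=0$ contributes, and the cycle is $[\sE]$.

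(b) The class is $k\ff-mE_i$ with $0\ne m\le k$. The cycle has dimension $k-m+e-1$ and lies at one point, so it vanishes unless $m=k$ and $e=1$. The curve is then a $k$-fold cover of a $(-1)$-curve, totally ramified over $\sE$. By \cite[Theorem 5.1]{BP} (see also \cite{Bo}), the sum of the degrees over all genera is
$$\frac{(-1)^{k-1}u}{2k\sin(ku/2)}=\frac{(-1)^{k-1}}{k[k]\sigma}.$$

(c) The class is $k\ff$ and there is one insertion $\tau_a$. The cycle lies at one point, so it vanishes unless $k+e=a+2$. As in (a), only $g=0$ contributes. The degree is the genus zero invariant $\langle\tau_a(\pt)\rangle$ of $\PP^1$ relative to one point, which is $1/k!$ for labelled contacts \cite{OP}. With a variable $\xi_j$ for each edge of order $j$, the generating polynomial of these vertices is $\phi_a(\xi)$.

A vertex on the side of $\PP^2$ with $e$ edges carries a cycle of dimension $e-1$. Hence exactly one of its neighbours is of type (a). These vertices, together with the edge multiplicities, thus have generating series $R$.

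In case (1) all vertices on the side of $\Pi$ are leaves, and the assertion follows. In case (2), $J_a$ is the sum over trees rooted at a vertex of type (c). Removing the root gives $J_a=\phi_a(\xi)$, where $\xi_j$ is the sum over the branches attached by an edge of order $j$. Removing the first vertex of a branch gives $\xi_j=\pa R/\pa s_j$, with $s$ as in \eqref{e6}.
\end{proof}

\subsection{The refined tropical formula}\label{s23}

\begin{lemma}\label{l2}
For $\sum\mu_i=3d-1$,
\begin{equation}\label{e7}
\Big\langle\prod_{i=1}^r\mu_i!\,\tau_{\mu_i-1}\Big\rangle_{dL}=\sum_{\Gamma\in\cT_d(\mu)}\frac1{|\Aut\Gamma|}\prod_{v\text{\rm\ unmarked}}\sigma[m(v)]\ \prod_{i=1}^r\ \sum_{\ell(\pi)=1}q^{k(\pi)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the logarithmic bracket of the plane relative to its toric boundary, with $3d$ free contacts of order one. The main theorem of \cite{KSU} states that this bracket, divided by $(d!)^3$, equals the right-hand side of \eqref{e7}. It remains to compare it with the absolute bracket. Without descendants this was done in \cite{AB}.

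Let the boundary consist of $k\le2$ coordinate lines, and let $L'$ be another one. We show that adding $L'$ to the boundary multiplies the bracket by $d!$. Degenerate to the normal cone of $L'$, keeping all insertions in the plane. The new component is $\mathbb F_1$. Its boundary consists of the $(-1)$-section $L'$ and $k$ fibres.

Apply the logarithmic degeneration formula \cite{Ra}, \cite[Theorem B]{MR}. The rigid types are bipartite graphs, since the coordinates of the $k$ horizontal divisors can be rescaled. The contribution of a graph is a linear combination of products of vertex integrals. At a vertex with $e$ edges, the integrand consists of its Hodge class, its insertions, and a class pulled back from a blow-up of $(L')^e$. By ($\lambda${\bf1}), only trees contribute.

A vertex in $\mathbb F_1$ has class $aL'+b\ff$ with $b>a\ge0$. Its virtual class capped with $\lambda_g$ has dimension
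$$-1+\big((2-k)a+b\big)+(e+ka)=e-1+2a+b .$$
This exceeds $e=\dim(L')^e$ unless $a=0$ and $b=e=1$. In that case the cycle is pushed forward to $[L']$, as in case (a) above. So only the star with $d$ such leaves contributes, and it has $d!$ automorphisms.
\end{proof}

\begin{proposition}\label{p1}
For $\sum\mu_i=3d-1$, we have $\displaystyle\delta_\mu\Phi_d=\sum_{\Gamma\in\cT_d(\mu)}w(\Gamma;q)$.
\end{proposition}

\begin{proof}
We first invert the relations $J_a=\phi_a(\xi)$. Let $z(\kappa)$ be the inverse series of $\kappa=\vartheta(z)$. Changing variables in residues gives
$$\log\frac{z(\kappa)}\kappa=-\sum_{n\ge2}(n-1)!\,J_{n-2}\,\kappa^{-n},\qquad\xi_j=-\frac1j[\kappa^{-1}]\,z(\kappa)^j .$$
Therefore $\xi_j=\gamma_j(J)$, where
$$\gamma_j(J)=\sum_{\ell\ge1}\frac{(-j)^{\ell-1}}{\ell!}\sum_{\substack{n_1+\dots+n_\ell=j+1\\ n_i\ge2}}\ \prod_{i=1}^\ell(n_i-1)!\,J_{n_i-2}.$$
The Jacobian matrices of $\phi$ and $\gamma$ are mutually inverse. So Lemma \ref{l1}(2) becomes
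$$\frac{\pa R}{\pa s_j}=\gamma_j(J),\qquad J_a=\frac{\pa F}{\pa t_a},\qquad t_a=\sum_js_j\frac{\pa\gamma_j}{\pa J_a}.$$

These are again the equations for a sum over rooted bipartite trees. Hence $\pa^rR/\pa s_{\mu_1}\cdots\pa s_{\mu_r}$ at $s=0$ is a sum over trees with $r$ numbered black vertices and unnumbered white vertices, each tree being divided by the order of its automorphism group. The edges carry integers $n\ge2$. At the $i$-th black vertex these integers $n_1,\dots,n_\ell$ sum to $\mu_i+1$, and the vertex has weight $(-\mu_i)^{\ell-1}$. A white vertex has weight $Q^{d'}\langle\prod(n-1)!\,\tau_{n-2}\rangle_{d'L}$, where the product is over its edges and $\sum(n-1)=3d'-1$.

Evaluate each white vertex by \eqref{e7}, using the points $\bx_i$ of the adjacent black vertices. Glue the resulting tropical curves at these points. We obtain a curve $\Gamma\in\cT_d(\mu)$ with a partition of the edges at each marked vertex into cyclically ordered balanced blocks. Such a partition is the same as a balanced permutation.

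Conversely, given $\Gamma$ and balanced permutations, split each marked vertex according to the cycles. Each piece is balanced, so it has equally many ends, say $d'$, in the three directions. Every component of the complement of its marked vertices has exactly one end, so $\sum(n-1)=3d'-1$. The two constructions are mutually inverse and preserve automorphisms.

Since $\Gamma$ has $r-1$ unmarked vertices, the derivative of $R$ equals $Q^d\sigma^{r-1}\prod[\mu_i]\sum_\Gamma w(\Gamma;q)$. By Lemma \ref{l1}(1) it also equals $Q^d\sigma^{r-1}\prod[\mu_i]\,\delta_\mu\Phi_d$.
\end{proof}

\subsection{A differential equation}

From now on, a dot denotes $\pa_1$. For a series or an operator $X(x)$ we write $X_x=X(x)$, $X_y=X(y)$, and $\Delta X=X_x-X_y$. The next equation is a differentiated form of the Hirota equation of the dispersionless KP hierarchy.

\begin{proposition}\label{p2}
Put $\nabla(x)=\sum_jj[j]x^j\pa_j$ and $\Theta(x)=x^{-1}+\nabla(x)\Phi$. Then
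\begin{equation}\label{e8}
\Delta\Theta\cdot\nabla_x\nabla_y\Phi=-\Delta\dot\Theta .
\end{equation}
\end{proposition}

\begin{proof}
The Virasoro constraints hold for the toric Fano threefold $\PP^2\times\PP^1$ \cite{Gi,Ir}. Take a homogeneous basis of its cohomology. For a basis element $\zeta$ of complex degree $b+1$, let $t_m^\zeta$ be the variable of $\tau_m(\zeta)$, and let $\tilde t$ be obtained from $t$ by subtracting $1$ from $t_1^1$. The descendant partition function is annihilated by the operator (see \cite{GeP})
\begin{multline*}
L_1=\sum_{\zeta,m}\tilde t_m^\zeta\Big((b+m)(b+m+1)\pa_{\tau_{m+1}(\zeta)}+(2b+2m+1)\pa_{\tau_m(c_1\zeta)}+\pa_{\tau_{m-1}(c_1^2\zeta)}\Big)\\
-2u^2\pa_{\tau_0(1)}\pa_{\tau_0(\pt)}+\frac1{2u^2}\int c_1^2\Big(\sum t_0^\zeta\zeta\Big)^2 .
\end{multline*}

Restrict to curve classes of degree zero over $\PP^1$, and let $\omega$ be the point class of $\PP^1$. Connected invariants with exactly one factor $\omega$ among the insertions are the invariants of $\PP^2$ with $(-1)^g\lambda_g$ inserted. Those with two such factors vanish. Write the constraint for the logarithm of the partition function and differentiate it in the variable of $\tau_a(\pt\times\omega)$. Then set to zero all variables except the variables $t_m$ of $\tau_m(\pt\times1)$. This gives
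$$(a+2)(a+3)J_{a+1}+\sum_m(m+1)(m+2)t_m\frac{\pa J_{m+1}}{\pa t_a}-2J_0\frac{\pa I}{\pa t_a}=\frac{\pa I'}{\pa t_a}.$$
Here $I$ and $I'$ are obtained from $F$ by inserting $\tau_0(1)$ and $\tau_1(3L)+\tau_0(9\,\pt)$, respectively. By the string equation, $I=\sum t_{m+1}J_m$. Multiplying by $dt_a$, summing, and taking the exterior derivative eliminates $I'$:
\begin{equation}\label{e9}
\sum_a(a+2)\,dJ_{a+1}\wedge dt_a=dJ_0\wedge dI .
\end{equation}

By Lemma \ref{l1}(2), and since $d\vartheta\wedge d\vartheta=0$, the left-hand side of \eqref{e9} is $[z^0]\,\vartheta\,d\vartheta\wedge d(f(\vartheta))$, where $z$ is held fixed. Put $\chi_j=[z^{-j}]\,\vartheta^2/2$. Then
$$\vartheta\,d\vartheta=d\xi_1+\sum_{j\ge1}z^{-j}d\chi_j,\qquad f(\vartheta)=\sum_{j\ge1}s_jz^j+I+O(z^{-1}),\qquad\xi_1=J_0 .$$
So \eqref{e9} says that $\sum d\chi_j\wedge ds_j=0$, that is, the matrix $\pa\chi_j/\pa s_i$ is symmetric. Equivalently,
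$$\vartheta(z)\sum_{i,j}\frac{\pa^2R}{\pa s_i\pa s_j}w^{-i}z^{-j}-\frac{\pa\vartheta(w)}{\pa s_1}$$
is symmetric in $z$ and $w$. Substitute $z=-1/x$, $w=-1/y$ and apply Lemma \ref{l1}(1). Since $\vartheta(-1/x)=-\Theta(x)$, we obtain \eqref{e8}.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Put
$$A(x)=\sum_{j\text{ odd}}jx^j\pa_j,\qquad B(x)=\frac12\sum_{j\text{ even}}j^2x^j\pa_j=-x^2\delta_2+O(x^4).$$
Consider series $G=\sum_{d\ge1}Q^dG_d$, where $G_d$ is a homogeneous symmetric function of degree $3d-1$. To such a series attach $T=-x^{-1}+A(x)G$ and $Y=B(x)G$. We shall use the following conditions on $G$:
\begin{enumerate}
\item[({\bf R0})] $G_1=(p_1^2-p_2)/2$, and for $d\ge2$ the degree of $G_d$ in each $x_i$ is less than $d$;
\item[({\bf R1})] $A_y(T_x^2+2\dot G)=0$;
\item[({\bf R2})] $\pa_1(TY)=\delta_2T$;
\item[({\bf R3})] $\Delta(T^2)\,B_xB_yG+\frac12\Delta Y\,(B_yT_x^2+B_xT_y^2)$ is the sum of a series in $x$ and a series in $y$.
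\end{enumerate}

\subsection{The tropical series at $q=-1$}

\begin{lemma}\label{l3}
The weight $w(\Gamma;q)$ is regular at $q^{1/2}=i$. Its value there is $W(\Gamma)$ if $\Gamma$ is admissible, and zero otherwise.
\end{lemma}

\begin{proof}
Put $\rho(\ba)=0$ for $\ba\in2\Z^2$ and $\rho(\ba)=1$ otherwise. Then
$$\rho(\ba+\ba')\equiv\rho(\ba)+\rho(\ba')+\det(\ba,\ba')\pmod 2 .$$
Hence $m(v)$ and $k(\pi)$ have the parity of the number of odd edges at the vertex.

As $k(\pi^{-1})=-k(\pi)$, we may replace $q^{k/2}$ by $\cos(ku/2)$ in \eqref{e2}. Put $u=\pi-2\eta$. The leading term of $[m]$ is $\langle m\rangle$ for odd $m$ and $\langle m\rangle\eta$ for even $m$. That of $\cos(ku/2)$ is $\{k\}$ for even $k$ and $\{k\}\eta$ for odd $k$. So $w(\Gamma;q)$ is a power $\eta^\nu$ times a regular function whose value at $\eta=0$ is the expression \eqref{e3}. It remains to compute $\nu$.

Let $e_i$ be the number of even edges at $v_i$. Let $z_j$ be the number of unmarked vertices with even $m(v)$ and $j$ even incoming edges. The outgoing edge of such a vertex is even for $j=0,2$ and odd for $j=1$. Counting the even edges by their two endpoints gives $\sum e_i+z_0+z_2=z_1+2z_2$. So the unmarked vertices contribute $z_0+z_1+z_2=2z_0+\sum e_i$ to $\nu$. Writing $\overline n\in\{0,1\}$ for the residue of $n$ modulo $2$, we get
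$$\nu=2z_0+\sum_i\big(e_i+\overline{\mu_i+1-e_i}-\overline{\mu_i+1}\big).$$
Every term is non-negative, and all of them vanish exactly under conditions ({\bf A1}) and ({\bf A2}).
\end{proof}

By Proposition \ref{p1}, the coefficients of $\Phi$ are rational functions of $q^{1/2}$, and \eqref{e8} is an identity between such functions. By Lemma \ref{l3}, $\Phi$ has a value $\Phi^-$ at $q^{1/2}=i$, and
\begin{equation}\label{e10}
\delta_\mu\Phi^-_d=\cW_d(\mu).
\end{equation}

\begin{lemma}\label{l4}
The series $\Phi^-$ satisfies {\rm({\bf R0})--({\bf R3})}.
\end{lemma}

\begin{proof}
Proposition \ref{p1} gives $\delta_1^2\Phi_1=\delta_2\Phi_1=1$, which determines $\Phi_1$. Let $m_1\ge d\ge2$. A connected curve of class $D$ on a general blow-up then lies in one fibre of the pencil $|L-E_1|$. So $D=d(L-E_1)-mE_i$ with $m\le d$, and $c(D)\ge2$. This proves ({\bf R0}) for every $q$.

Put $q^{1/2}=ie^{\epsilon/2}$. Then $(-i)^{j-1}[j]$ equals $\cosh(j\epsilon/2)/\cosh(\epsilon/2)$ for odd $j$, and $\sinh(j\epsilon/2)/\cosh(\epsilon/2)$ for even $j$. Hence $i\nabla(-ix)$ is the sum of an odd operator tending to $A(x)$ and of $\epsilon$ times an even operator tending to $B(x)$. In this proof, $A$ and $B$ denote these deformed operators, and $T,Y$ are formed from them and from $\Phi$. Replacing $x,y$ by $-ix,-iy$ in \eqref{e8}, we get
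$$(\Delta T+\epsilon\Delta Y)\,(A_x+\epsilon B_x)(A_y+\epsilon B_y)\Phi=\Delta\dot T+\epsilon\Delta\dot Y .$$
The part even in $x$ and odd in $y$, and the part odd in both, give
\begin{align}
T_x\,A_yT_x+\epsilon^2(\Delta Y\,B_xT_y-T_y\,B_xB_y\Phi)&=-\dot T_y,\label{e11}\\
T_x\,A_yY_x-T_y\,B_yT_x+\Delta Y\,A_yT_x&=0.\label{e12}
\end{align}
At $\epsilon=0$, equation \eqref{e11} is ({\bf R1}), and the coefficient of $y$ in \eqref{e12} is ({\bf R2}).

Now multiply \eqref{e11} by $T_y$ and subtract the same identity with $x$ and $y$ exchanged. We find that $\epsilon^2$ times the expression in ({\bf R3}) equals $\Delta(T\dot T)$. So this expression has no monomials involving both $x$ and $y$ when $\epsilon\ne0$, and hence none at $\epsilon=0$.
\end{proof}

\subsection{The Welschinger series}

Let $\widetilde\Sigma$ be the blow-up of $\Sigma$ at a real point, with exceptional class $E$. By \cite{DH} and \cite[Corollary 2.4]{Br2},
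\begin{equation}\label{e13}
\begin{aligned}
W_{r''}(\Sigma,D)&=W_{r''}(\widetilde\Sigma,D),\\
W_{r''}(\Sigma,D)&=W_{r''}(\widetilde\Sigma,D-E)&&(r'\ge1),\\
W_{r''+1}(\Sigma,D)&=W_{r''}(\Sigma,D)-2W_{r''}(\widetilde\Sigma,D-2E)&&(r'\ge2).
\end{aligned}
\end{equation}
The analogues of the first two identities hold for $N$ \cite{GoP}.

In this subsection all blown up points are real, and we omit the surface from the notation. Define
$$\Omega=\sum_{d\ge1,\ c(D)=1}W_0(D)x^D,\qquad\Psi=\sum_{d\ge1,\ c(D)=1}N(D)x^{2D}.$$
Both belong to $\Lambda$, and $\Psi$ involves only $p_2,p_4,\dots$. Since $h_1=\delta_1$ and $h_1^2-2h_2=\delta_2$, the identities \eqref{e13} give
\begin{equation}\label{e14}
\sum_{d\ge1,\ c(D)=r'+2r''+1}W_{r''}(D)x^D=\delta_1^{r'}\delta_2^{r''}\Omega .
\end{equation}
Similarly, $\sum_{c(D)=2}N(D)x^{2D}=\pa_2\Psi=-\frac12\delta_2\Psi$.

\begin{lemma}\label{l5}
The series $\Omega$ satisfies {\rm({\bf R0})--({\bf R3})}.
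\end{lemma}

\begin{proof}
The value of $\Omega_1$ is clear. The degree bound follows from $|W_0(D)|\le N(D)$ and the bound for $\Phi$ at $q=1$.

{\it Step 1.} We use Solomon's relation, proved by Chen \cite{Ch}. For one real point and one conjugate pair it reads as follows \cite[Theorem 1, (SWDVV1)]{CZ}. If $c(D)=4$, then for any divisor classes $H,H'$,
\begin{multline*}
(HH')W_1(D)=\sum_{\substack{D_0+2D'=D\\c(D')=1}}(D_0D')(HD')(H'D')N(D')W_0(D_0)-\sum_{2D'=D}(HD')(H'D')N(D')\\
+\sum_{\substack{D_1+D_2=D\\c(D_1)=2}}(HD_1)(H'D_2)W_0(D_1)W_0(D_2)-\sum_{\substack{D_1+D_2=D\\c(D_1)=1}}(HD_1)(H'D_1)W_0(D_1)W_0(D_2).
\end{multline*}
Define $\pa_Hx^D=(HD)x^D$ and the bilinear pairing $(x^D,x^{D'})=(DD')x^{D+D'}$. Include the classes $E_i$ by putting $\widehat\Omega=\Omega+\sum x_i^{-1}$ and $\widehat\Psi=\Psi+\sum x_i^{-2}$. The relation becomes
\begin{equation}\label{e15}
(HH')\,\delta_2\dot\Omega=\tfrac18\big(\pa_H\pa_{H'}\widehat\Psi,\dot\Omega\big)+\tfrac18\pa_H\pa_{H'}\delta_2\Psi+\pa_H\dot\Omega\,\pa_{H'}\dot\Omega-\ddot\Omega\,\pa_H\pa_{H'}\widehat\Omega .
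\end{equation}

At each order in $Q$ we may take arbitrarily many variables $x_i$. So we can treat $x=x_1$, $y=x_2$ and the $p_j$ as independent. Let a prime on a series denote $x\pa/\pa x$ at fixed $p$, and put $\theta(x)=\sum_jjx^j\pa_j$. Then $\pa_{E_1}g=g'+\theta(x)g$. Introduce
$$U=\pa_{E_1}\widehat\Omega=-x^{-1}+\theta(x)\Omega,\qquad V=\tfrac18\pa_{E_1}\widehat\Psi=\tfrac18(-2x^{-2}+\theta(x)\Psi),$$
$$P=2V'=x^{-2}+\tfrac12B(x)\Psi,\qquad Z=P-2\dot\Omega .$$
The series $V,P,Z$ are even in $x$. The odd part of $U$ is $T$, and its even part $U^+$ satisfies $(U^+)'=2Y$.

Let $\cX$ be the derivation $g\mapsto\delta_2g+(g,\dot\Omega)$ of $\Lambda$, extended by $\cX x=\cX y=0$. For a series $g$ that depends explicitly on $x$ and $y$,
$$\delta_2g+(g,\dot\Omega)=\cX g-\dot U_x\,x\frac{\pa g}{\pa x}-\dot U_y\,y\frac{\pa g}{\pa y}.$$
Now \eqref{e15} gives three identities:
\begin{align}
\cX(\theta_yV_x)&=\tfrac12\dot U_x\,\theta_yP_x+\tfrac12\dot U_y\,\theta_xP_y-\dot U_x\dot U_y+\ddot\Omega\,\theta_yU_x,\label{e16}\\
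\cX P&=P'\dot U+2\ddot\Omega\,U'-2\delta_2\dot\Omega,\label{e17}\\
2\cX V&=Z\dot U+\ddot\Omega\,U+\delta_2\dot\Omega-2\delta_2V.\label{e18}
\end{align}
Identity \eqref{e16} is the case $(H,H')=(E_1,E_2)$. Identity \eqref{e17} comes from the case $(E_1,E_1)$, after subtracting \eqref{e16} at $y=x$. Identity \eqref{e18} is the case $(E_1,-K)$; here $\pa_{-K}$ multiplies $\widehat\Omega,\dot\Omega,\widehat\Psi,\delta_2\Psi$ by $1,2,2,4$, respectively.

{\it Step 2.} The odd parts of \eqref{e17} and \eqref{e18} are
$$Z'\dot T=-2\ddot\Omega\,T',\qquad Z\dot T=-\ddot\Omega\,T.$$
We work in an integral domain, and $\ddot\Omega=Q+\dots$ is non-zero. Hence $Z'T=2ZT'$, so $T^2/Z$ does not depend on $x$. Comparing the leading terms gives
$$T^2=Z=P-2\dot\Omega .$$
Since $P$ involves only the even power sums, ({\bf R1}) follows. Also $T\dot T=-\ddot\Omega$.

Apply $x\pa/\pa x$ to \eqref{e18} and compare with \eqref{e17}. The result is $\delta_2Z=Z\dot U'-\ddot\Omega\,U'$, and its even part is
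\begin{equation}\label{e19}
\delta_2Z=2Z\dot Y-2\ddot\Omega\,Y .
\end{equation}
Dividing by $2T$, we obtain ({\bf R2}).

{\it Step 3.} Put $M=B_xB_y\Omega$ and $C=B_yP_x=\frac12B_xB_y\Psi$. Take \eqref{e8} at $q=1$ and replace $p_j,Q,x,y$ by $p_{2j},Q^2,x^2,y^2$. It becomes
\begin{equation}\label{e20}
C\,\Delta P=\Delta(\delta_2P).
\end{equation}
Consider the derivation $\widehat\cX=\cX-\dot U^+_x\,x\pa/\pa x-\dot U^+_y\,y\pa/\pa y$. It satisfies
\begin{align*}
\widehat\cX P&=4\ddot\Omega\,Y-2\delta_2\dot\Omega,\\
\widehat\cX C&=2C(\dot Y_x+\dot Y_y)-4\dot Y_x\dot Y_y+4\ddot\Omega\,M,\\
\widehat\cX(\delta_2P)&=2\dot Y\delta_2Z+4\ddot\Omega\,\delta_2Y .
\end{align*}
The first line is the even part of \eqref{e17}. The second is obtained by applying $xy\,\pa^2/\pa x\pa y$ to the part of \eqref{e16} even in both variables. The third is the coefficient of $-y^2$ in the second.

Apply $\widehat\cX$ to \eqref{e20}, and use \eqref{e20} once more together with $\Delta P=\Delta Z$. This gives
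$$4\ddot\Omega\,\big(M\Delta Z+C\Delta Y-\Delta(\delta_2Y)\big)=4\dot Y_x\dot Y_y\,\Delta Z-2\dot Y_y\,\delta_2Z_x+2\dot Y_x\,\delta_2Z_y .$$
By \eqref{e19}, the right-hand side equals $4\ddot\Omega\,(Y_x\dot Y_y-Y_y\dot Y_x)$. Finally, $B_yT_x^2=C-2\dot Y_y$. So the expression in ({\bf R3}) is
$$M\Delta Z+(C-\dot Y_x-\dot Y_y)\Delta Y=\Delta(\delta_2Y-Y\dot Y),$$
which has the required form.
\end{proof}

\subsection{Uniqueness}

By \eqref{e5}, a symmetric function has degree less than $d$ in each variable exactly when it is annihilated by all $h_m$ with $m\ge d$. This property is therefore inherited by its derivatives. Put $b_k=k^2\pa_{2k}$.

\begin{lemma}\label{l6}
Let $g\in\Q[p_2,p_4,\dots]$ be homogeneous of degree $2n$, and of degree at most $2\kappa$ in each $x_i$, where $\kappa\ge0$ and $n\ge2\kappa+2$. Suppose that $b_kb_lg$ depends only on $k+l$. Then $g=0$.
\end{lemma}

\begin{proof}
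For $k_1+\dots+k_r=n$, the number $b_{k_1}\cdots b_{k_r}g$ depends only on $r$. So $g$ is the part of degree $2n$ of $\varphi(\sum_kp_{2k}/k^2)$ for some polynomial $\varphi$ of degree at most $n$.

For $r\ge1$ and $k\le n-r$, the part of degree $2k$ of $\varphi^{(r)}(\sum_jp_{2j}/j^2)$ is a derivative of $g$. Restrict it to one variable, put $z=x_1^2$, and write ${\rm Li}_2(z)=\sum z^j/j^2$. The degree bound gives
$$[z^k]\,\varphi^{(r)}({\rm Li}_2(z))=0,\qquad\kappa<k\le n-r .$$

Write $\varphi''({\rm Li}_2(z))=\sum a_iz^i$. The case $r=2$ gives $a_i=0$ for $\kappa<i\le n-2$. Since
$$z\frac d{dz}\varphi'({\rm Li}_2(z))=\sum_{i\ge0}a_iz^i\sum_{j\ge1}\frac{z^j}j,$$
the case $r=1$ gives $\sum_{i=0}^\kappa a_i/(k-i)=0$ for $k=\kappa+1,\dots,2\kappa+1$. The matrix of this system is a Cauchy matrix, hence invertible. So $a_i=0$ for all $i\le n-2$, and therefore $\varphi''=0$. Thus $g$ is a multiple of $p_{2n}$, and it vanishes because $n>\kappa$.
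\end{proof}

\begin{lemma}\label{l7}
At most one series $G\in\Lambda$ satisfies {\rm({\bf R0})--({\bf R3})}.
\end{lemma}

\begin{proof}
Suppose that two solutions agree below order $Q^d$, where $d\ge2$. Let $g$ be the difference of their coefficients of $Q^d$. It has degree less than $d$ in each variable. At order $Q^d$, the nonlinear terms of ({\bf R1})--({\bf R3}) are the same for both solutions. The linear terms give
\begin{equation}\label{e21}
\pa_i\pa_jg=0,\qquad(i+1)^2\pa_1\pa_{i+1}g=4i\,\pa_2\pa_ig,\qquad b_{k+1}b_lg=b_kb_{l+1}g,
\end{equation}
for all odd $i\ge3$, all odd $j\ge1$, and all $k,l\ge1$.

By the first two relations, $\pa_1^2g$ is a polynomial in $p_1,p_2$. If it were non-zero, it would remain non-zero in two variables. It would then contain a monomial with an exponent at least $(3d-3)/2>d-1$. So $\pa_1^2g=0$.

Hence $\pa_1g\in\Q[p_2,p_4,\dots]$. For odd $d$ it vanishes because its degree $3d-2$ is odd. For even $d$ it vanishes by Lemma \ref{l6}, with $2n=3d-2$ and $2\kappa=d-2$.

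We can now write $g=g_0+\sum p_ig_i$, where the sum is over odd $i\ge3$ and $g_0,g_i\in\Q[p_2,p_4,\dots]$. If $d$ is odd, then $g=g_0$ by parity. In this case Lemma \ref{l6} applies with $2n=3d-1$ and $2\kappa=d-1$.

If $d$ is even, then $g_0=0$. The second relation in \eqref{e21} gives $b_1g_i=0$, and the third then gives $b_kb_lg_i=0$ for all $k,l$. So
$$g=c\,p_{3d-1}+\sum_{i\text{ odd},\ 3\le i<3d-1}c_i\,p_ip_{3d-1-i}.$$
Here $c_i$ is the coefficient of $x_1^ix_2^{3d-1-i}$, in which one exponent is at least $d$. Hence all $c_i$ vanish, and then $c=0$ as well.
\end{proof}

\subsection{Computation of Welschinger invariants}

Lemmas \ref{l4}, \ref{l5} and \ref{l7} show that $\Omega=\Phi^-$. By \eqref{e10}, $\delta_\mu\Omega_d=\cW_d(\mu)$. By \eqref{e14}, when all blown up points are real,
$$W_{r''}(D)=\delta_1^{r'}\delta_2^{r''}h_{m_1}\cdots h_{m_a}\Omega_d .$$

For the other real structures we use \cite[Theorem 2.1]{Br2}. If $\Sigma'$ is obtained from $\Sigma$ by a surgery along a real Lagrangian sphere $S$, and $\chi(\R\Sigma')=\chi(\R\Sigma)+2$, then
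\begin{equation}\label{e22}
W_{r''}(\Sigma',D)=\sum_{k\in\Z}(-1)^kW_{r''}(\Sigma,D-k[S])
\end{equation}
for every real class $D$ on $\Sigma'$. In particular, for $[S]=E_1-E_2$ the surgery turns two real blown up points into a conjugate pair \cite[Proposition 2.3]{Br2}. So a conjugate pair of multiplicity $n$ acts on $\Omega_d$ by the operator $\sum_k(-1)^kh_{n+k}h_{n-k}$. Multiplying \eqref{e5} at $x$ and at $-x$, we find
$$\sum_k(-1)^kh_{n+k}h_{n-k}=(-1)^n[x^{2n}]\exp\Big(-\sum_j\frac{x^{2j}\delta_{2j}}j\Big)=\sum_{\beta\vdash n}\eps(\beta)\,\delta_{2\beta}.$$
Expanding each $h_{m_i}$ by \eqref{e5} now gives \eqref{e4}. This proves Theorem \ref{t1}.

Corollary \ref{c1} follows in the same way from Proposition \ref{p1}, since $N(D)$ is the value of $\delta_1^{c(D)-1}h_{m_1}\cdots h_{m_a}\Phi_d$ at $q=1$.

For Theorem \ref{t2}, blow up one more real point; by \eqref{e13} the invariant does not change. We have $\bbS^2_{a+1,2b}=\PP^2_{a,2b+2}$, with $H=2L-E'_{b+1}-\overline E'_{b+1}$. Likewise $(\PP^1)^2_{a+1,2b}=\PP^2_{a+2,2b}$, with $H_i=L-E_{a+i}$. This gives parts (1) and (2). By \cite[Theorem 1.8]{Br2}, finitely many applications of \eqref{e22} reduce the invariants of any real rational surface with non-empty real part to those of $\PP^2_{a,0}$ or of the hyperboloid. This gives part (3). \hfill$\Box$

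\end{document}
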